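\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rem*}{Remark}
\newtheorem*{def*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\lnew}{\lambda^{\mathrm{new}}}

\begin{document}
\title[Surfaces without Ramanujan covers of even degree]{Hyperbolic surfaces without Ramanujan covers of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study covers of closed hyperbolic surfaces that have no new Laplace eigenvalue below $\frac14$. For every $D$ and every large genus, we construct an open set of surfaces that have no such cover of even degree at most $D$, although they have one of degree three. Hence the Hall--Puder--Sawin theorem on coverings of graphs fails for surfaces in every even degree. We also prove an analogous statement for flat orthogonal bundles.
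\end{abstract}

\maketitle

\section{Introduction}\label{int}
Let $X$ be a closed oriented hyperbolic surface of genus $g\geq2$, that is, a point of the moduli space $\sM_g$. Let $\pi:\widetilde X\to X$ be a connected Riemannian cover of degree $d\geq 2$. The spectrum of the Laplacian on $\widetilde X$ consists of the spectrum of $X$ together with the \emph{new} eigenvalues, whose eigenfunctions sum to zero over every fiber. We write $\lnew(\pi)$ for the smallest new eigenvalue and compare it with $\frac14$, the bottom of the spectrum of the hyperbolic plane $\HH$.

\begin{def*}
The cover $\pi$ is \emph{Ramanujan} if $\lnew(\pi)\geq\frac14$.
\end{def*}

\noindent Every finite graph has a cover with the corresponding one-sided property in every degree. This was proved by Marcus--Spielman--Srivastava \cite{MSS15} for $d=2$ and by Hall--Puder--Sawin \cite{HPS18} in general. For surfaces, the case $d=2$ had been conjectured and was recently disproved by Hatcher--Petri \cite{HP26}. Their argument relies on double covers being abelian. On the other hand, most covers of large degree of a fixed surface are almost Ramanujan \cite{HM23,MPvH25}. This leaves the question of whether the Hall--Puder--Sawin theorem holds for surfaces when $d\geq3$, or at least when $d$ exceeds a universal constant.

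Our main result answers this question in the negative.

\begin{theorem}\label{mt}
There are universal constants $c,C>0$ with the following property. For all integers $D\geq2$ and $g\geq e^{CD^2}$, there is a non-empty open set $\mathcal U\subset\sM_g$ such that for every $X\in\mathcal U$:
\begin{enumerate}
\item every cover $\pi$ of $X$ of even degree at most $D$, and every Galois cover $\pi$ of $X$ of degree at most $D$, satisfies
\[\lnew(\pi)\leq\frac14-\frac{c}{D^4};\]
\item $X$ has a cover $\pi$ of degree three with $\lnew(\pi)>\frac14$.
\end{enumerate}
\end{theorem}

\begin{rem*}
Part (2) shows that the parity hypothesis in part (1) cannot be dropped for these surfaces. We do not decide whether, for a given odd $d$, every closed hyperbolic surface has a Ramanujan cover of degree $d$.
\end{rem*}

Taking $D=d$ gives the following consequence.

\begin{corollary}\label{cor}
For every even $d$, there are closed hyperbolic surfaces in every large genus with no Ramanujan cover of degree $d$. In particular, there is no $d_0$ such that every closed hyperbolic surface has Ramanujan covers of all degrees $d\geq d_0$.
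\end{corollary}

\noindent For $d=2$, Corollary \ref{cor} is due to Hatcher--Petri \cite[Theorem 1.1]{HP26}, who even make $\lnew$ arbitrarily small. We borrow from them the idea of pinching separating curves. As far as we know, no other degree had been settled.

The main ingredient is a statement about flat bundles on punctured spheres, which may be useful elsewhere.

\begin{proposition}\label{key}
There are universal constants $c_1,C>0$ with the following property. For all integers $D\geq1$ and $n\geq e^{CD^2}$, there is a hyperbolic sphere $Y$ with $n$ cusps, $2D$ of them marked, and a compact set $K\subset Y$ such that:
\begin{enumerate}
\item if $E\to Y$ is a flat orthogonal bundle of rank at most $D$ whose holonomy around each marked cusp fixes a non-zero vector, then $E$ has a non-zero Lipschitz section $f$ supported in $K$ with
\[\int_Y|\nabla f|^2\leq\Big(\frac14-\frac{c_1}{D^4}\Big)\int_Y|f|^2;\]
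\item if $E\to Y$ is a flat Hermitian line bundle with holonomy $e^{\pm2\pi i/3}$ around each cusp, then $\int_Y|\nabla f|^2>\frac14\int_Y|f|^2$ for every non-zero $f\in H^1(Y,E)$.
\end{enumerate}
Part (2) also holds for the thrice-punctured sphere.
\end{proposition}

\begin{rem*}
The fixed vectors in part (1) may differ from cusp to cusp, and nothing else is assumed about the holonomy.
\end{rem*}

\subsection*{Proof sketch of Theorem \ref{mt}.}
We attach a one-holed torus to each cusp of $Y$ through a very short geodesic. Each of these geodesics is a commutator, so its monodromy is an even permutation. When $d$ is even, this permutation is not a $d$-cycle, and therefore it fixes a unit vector with coordinate sum zero. Such a vector gives a solution of $\Delta f=\frac14f$ in the corresponding cusp, which just fails to be square integrable. Among $2D$ unit vectors in dimension at most $D$, many pairs are not orthogonal. When the marked cusps are far apart, the interaction of these pairs outweighs all cut-off errors and produces an eigenvalue below $\frac14$. For $d=3$, all the short geodesics can be sent to $3$-cycles, and we bound the spectrum from below by cutting the limit surface into ideal quadrilaterals.

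\subsection*{Plan of the paper.}
Section \ref{pre} recalls the geometry of pinching, introduces a family of punctured spheres, and reviews what is known about eigenvalues of covers. In Section \ref{sec-key} we prove Proposition \ref{key} and transfer it to nearby closed surfaces. In Section \ref{sec-mt} we prove Theorem \ref{mt} and its analogue for flat bundles.

\section{Preliminaries}\label{pre}
\subsection{Degenerations and punctured spheres}
Let $\Sigma$ be a closed oriented surface of genus $g$. Fix a family of disjoint, essential, pairwise non-isotopic simple closed curves on $\Sigma$, called the \emph{pinched curves}. Let $Z$ be their complement, endowed with a complete hyperbolic metric of finite area. Extend the family to a pants decomposition.

For $\epsilon>0$, let $\sV_\epsilon(Z)$ be the subset of Teichm\"uller space on which the pinched curves have lengths in $(0,\epsilon)$ and twists in $(-\epsilon,\epsilon)$, and the other Fenchel--Nielsen coordinates are within $\epsilon$ of those of $Z$. Its image in $\sM_g$ is non-empty and open.

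By the Collar Lemma \cite[Theorem 4.1.1]{Buser}, the pinched geodesics of $X\in\sV_\epsilon(Z)$ have disjoint collars, foliated by circles equidistant from the core. For $t\in(0,1)$, let $\mathcal C(X,t)$ be the union of those circles that have length at most $t$. We use the standard description of convergence to a nodal surface (see e.g.\ \cite[Chapter IV]{Hummel} or \cite{Wolpert90}).

\begin{lemma}\label{conv}
Let $X_m\in\sV_{\epsilon_m}(Z)$ with $\epsilon_m\to0$. Then the $X_m$ can be represented by metrics on $\Sigma$ such that:
\begin{enumerate}
\item these metrics converge to the metric of $Z$ uniformly on compact subsets of $Z$;
\item for each $t\in(0,1)$ there is a compact set $K_t\subset Z$ with $\Sigma=K_t\cup\mathcal C(X_m,t)$ for all large $m$.
\end{enumerate}
\end{lemma}

The components of $Z$ will all be of the following type. Divide an interval $[-W,W]$ into $N$ intervals $[b_j-a_j,b_j+a_j]$, and set
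\begin{equation}\label{F}
F=\{z=x+iy\in\HH:\ |x|\leq W,\ \ |z-b_j|^2\geq a_j|x-b_j|\ \text{ for all }j\}.
\end{equation}
This is an ideal polygon. It has two vertical sides and, for each $j$, two semicircular sides joining $b_j$ to $b_j\pm a_j$. Glue the vertical sides by the horizontal translation, and glue the two sides at $b_j$ by
\[b_j-t+iy\longmapsto b_j+t+iy .\]
The latter map is the restriction of a parabolic isometry $p_j$ fixing $b_j$: in the coordinate $-1/(z-b_j)$, it is translation by $-2/a_j$. We call the resulting surface a \emph{folded sphere}.

\begin{lemma}\label{fold}
A folded sphere is a complete hyperbolic surface of genus zero with $N+2$ cusps, and the height $y$ descends to a locally Lipschitz function on it. For $N=1$ it is the thrice-punctured sphere.
\end{lemma}
\begin{proof}
All the gluings preserve $y$. The vertices $\infty,b_1,\dots,b_N$ give $N+1$ cusps. The endpoints of the intervals form a single cycle of vertices. Horocyclic arcs at these endpoints with the same small Euclidean diameter are matched by the gluings, so they close up and bound one more cusp. The area is $2\pi N$, so the genus is zero.
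\end{proof}

A flat orthogonal or Hermitian bundle on a folded sphere can be trivialized over $F$. Its sections then become vector-valued functions on $F$ satisfying
\begin{equation}\label{match}
f(b_j+t+iy)=A_j\,f(b_j-t+iy)
\end{equation}
along the sides at $b_j$, and a similar relation along the vertical sides. The isometry $A_j$ is the holonomy around the cusp $b_j$, up to conjugation and inversion.

\subsection{Eigenvalues of covers}
The search for Ramanujan covers goes back to the work of Bilu--Linial \cite{BL06} on graphs. For a fixed hyperbolic surface and any $\epsilon>0$, a random cover of large degree has no new eigenvalue below $\frac14-\epsilon$ with probability tending to one. This is due to Hide--Magee \cite{HM23} for cusped surfaces and to Magee--Puder--van Handel \cite{MPvH25} for closed ones. Closed surfaces with $\lambda_1>\frac14$ were very recently shown to exist in every large genus \cite{Ram26}.

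In a fixed degree, the closest work is \cite{HP26}. There a homologically trivial pair of pants with short boundary is shown to lift to two disjoint copies in every double cover. In higher degree, the preimage of such a pair of pants can be connected, so a different source of small eigenvalues is needed.

We work with flat bundles throughout. For an $H^1$ section $f$ of a flat orthogonal or Hermitian bundle over a region $U$ in a hyperbolic surface, set
\[Q_U(f)=\int_U\Big(|\nabla f|^2-\frac14|f|^2\Big)\,dA .\]
For $X$ closed, let $\lambda(X,E)$ be the smallest eigenvalue of the Laplacian on sections of $E$. A cover $\pi$ of degree $d$ defines a flat orthogonal bundle $E_\pi$ of rank $d-1$, whose fiber over $x$ consists of the real functions on $\pi^{-1}(x)$ with sum zero. Then
\begin{equation}\label{new}
\lnew(\pi)=\lambda(X,E_\pi).
\end{equation}

For part (2) of Theorem \ref{mt} we need a known case of Selberg's eigenvalue conjecture.

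\begin{theorem}[Huxley '85]\label{hux}
For $N\leq18$, the spectrum of $\Gamma(N)\backslash\HH$ does not meet $(0,\frac14)$.
\end{theorem}

\noindent The statement for cusp forms is in \cite{Huxley}, and was extended to $N\leq226$ in \cite{BLS20}. Congruence groups have no residual spectrum other than the constants \cite[Chapter 11]{Iwaniec}.

\begin{corollary}\label{omega}
Let $\Omega=\{w\in\C:\ w\neq0,\ w^8\neq1\}$, with its complete hyperbolic metric. Then $Q_\Omega(f)\geq0$ for every $f\in H^1(\Omega)$ of mean zero.
\end{corollary}
\begin{proof}
The surface $\Omega$ is finitely covered by the punctured Fermat curve $\{w^8+v^8=1,\ wv\neq0\}=\Phi(8)\backslash\HH$. It is classical that the Fermat group $\Phi(8)$ is a congruence subgroup of $\mathrm{PSL}_2(\mathbb Z)$ (see \cite{PS91}). All its cusps have width $16$, so it contains $\Gamma(16)$ by Wohlfahrt's theorem \cite{Woh64}. Lift $f$ to $\Gamma(16)\backslash\HH$ and apply Theorem \ref{hux}.
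\end{proof}

\section{Flat bundles on folded spheres}\label{sec-key}
This section contains the proof of Proposition \ref{key}. We begin by choosing the surface $Y$.

Fix a smooth function $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Below, $C_0$ denotes a constant that depends only on $\psi$ and may change from line to line. Let $\delta\in(0,\frac18]$ be a universal constant, to be chosen later, and set
\[k=2D,\qquad a=\frac{\delta}{k},\qquad R=\frac{k^2}{\delta},\qquad T=\frac{k^2}{\delta^2},\qquad W=3R.\]

Divide $[-W,W]$ into the $k$ intervals $[j-a,j+a]$, $1\leq j\leq k$, and further intervals of length at most $2e^{-2T}$. This can be done with at most $We^{2T}+2k+1\leq e^{3T}-2$ intervals in total. By subdividing, we can use exactly $n-2$ intervals for any $n\geq e^{3T}$. Note that $3T=CD^2$ with $C=12\delta^{-2}$.

Let $Y$ be the resulting folded sphere. Its marked cusps are those at $1,\dots,k$, and $A_j$ now denotes the isometry in \eqref{match} at the marked cusp $j$. Let $K$ be the image in $Y$ of the compact set $F\cap\{|z|\leq2R,\ y\geq e^{-2T}\}$.

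Let $E$ be as in Proposition \ref{key}(1), with fiber $\R^r$ and $r\leq D$. Choose unit vectors $v_j$ with $A_jv_j=v_j$, and put $P_j=v_j\otimes v_j\in\R^r\otimes\R^r$. Then $|P_j|=1$ and $\langle P_j,P_l\rangle=\langle v_j,v_l\rangle^2\geq0$. Define
\[S=\sum_{j\neq l}\frac{\langle P_j,P_l\rangle}{|j-l|},\]
where the sum is over ordered pairs. The next lemma is a form of the Welch bound \cite{Welch}.

\begin{lemma}\label{welch}
We have $S\geq1$.
\end{lemma}
\begin{proof}
The $r\times r$ matrix $\sum_jP_j$ has trace $k$, so $|\sum_jP_j|^2\geq k^2/r\geq2k$. Hence $\sum_{j\neq l}\langle P_j,P_l\rangle\geq k$. Since $|j-l|<k$, the claim follows.
\end{proof}

We will construct a section of $E\otimes\R^r=E^{\oplus r}$, with the holonomy acting on the first factor. For the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$, a direct computation gives
\begin{equation}\label{L}
\Big(\Delta-\frac14\Big)(\sqrt y\,h)=-y^{5/2}Lh,\qquad L=\partial_x^2+\partial_y^2+\frac1y\,\partial_y .
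\end{equation}
Rotate the upper half-plane about the real axis. Functions on $\HH$ then become axially symmetric functions on $\R^3$, the operator $L$ becomes the Euclidean Laplacian, and the volume element is $dV=2\pi y\,dx\,dy$. In particular, $u_j(z)=|z-j|^{-1}$ is the Newtonian potential of the point $j$. Set
\[\psi_j=\psi\Big(\frac{|z-j|}{a}\Big),\qquad \chi=1-\psi\Big(\frac{|z|}{R}\Big),\qquad h=\chi\sum_{j=1}^kP_j\,u_j\prod_{l\neq j}\psi_l .\]
The balls $B_j=\{|z-j|\leq2a\}$ are disjoint and lie in $\{|z|<R\}$. On $B_j$ we have
\begin{equation}\label{local}
h=P_ju_j+\psi_jH_j,\qquad H_j=\sum_{l\neq j}P_lu_l,
\end{equation}
and $H_j$ is harmonic there. Outside these balls, $h=\chi H$ with $H=\sum_jP_ju_j$. So, away from the points $j$, the function $Lh$ is supported in the shells $\{a\leq|z-j|\leq2a\}$ and $\{R\leq|z|\leq2R\}$.

The following estimate is the heart of the proof. It is a matrix-valued version of the attraction between two zero-energy resonances in $\R^3$ (compare \cite{KS79}). Its scalar counterpart for surfaces is Beardon's theorem \cite{Beardon} that a non-elementary Fuchsian group with a parabolic element has critical exponent greater than $\frac12$.

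\begin{lemma}\label{energy}
We have
\[-\int_\HH\langle h,Lh\rangle\,y\,dx\,dy\leq-2S+C_0\delta S.\]
\end{lemma}
\begin{proof}
We compute in $\R^3$. On the shell in $B_j$ we have $Lh=L(\psi_jH_j)=L\big((\psi_j-1)H_j\big)$. The function $(\psi_j-1)H_j$ extends by zero to a smooth function on $\R^3$, and it equals $-H_j$ near the point $j$. Since $-Lu_j$ is $4\pi$ times the Dirac mass at $j$, we get
\[-\int_{B_j}\langle P_ju_j,L(\psi_jH_j)\rangle\,dV=-4\pi\langle P_j,H_j(j)\rangle .\]
The sum of these terms over $j$ is $-4\pi S$.

Since $H_j$ is harmonic, $\langle\psi_jH_j,L(\psi_jH_j)\rangle=\psi_j\operatorname{div}(|H_j|^2\nabla\psi_j)$. Integrating by parts gives
\[-\int_{B_j}\langle\psi_jH_j,L(\psi_jH_j)\rangle\,dV=\int_{B_j}|\nabla\psi_j|^2|H_j|^2\,dV\leq C_0\,a\sup_{B_j}|H_j|^2 .\]
On $B_j$ we have $u_l\leq2/|l-j|$ for $l\neq j$. For distinct $j,l,m$, the triangle inequality gives
\[\frac1{|l-j||m-j|}\leq\frac1{|l-m|}\Big(\frac1{|l-j|}+\frac1{|m-j|}\Big)\leq\frac2{|l-m|}.\]
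Using $\langle P_l,P_m\rangle\geq0$, separating the terms with $l=m$, and applying Lemma \ref{welch}, we obtain
\[\sum_j\sup_{B_j}|H_j|^2\leq4\sum_j\sum_{l,m\neq j}\frac{\langle P_l,P_m\rangle}{|l-j||m-j|}\leq4(4k+2kS)\leq24kS .\]
As $ak=\delta$, these terms contribute at most $C_0\delta S$.

On the outer shell, $H$ is harmonic and $|H|\leq2k/R$. The same integration by parts shows that this shell contributes
\[\int|\nabla\chi|^2|H|^2\,dV\leq C_0\frac{k^2}{R}=C_0\delta\leq C_0\delta S.\]
Adding the three contributions and dividing by $2\pi$ proves the lemma.
\end{proof}

Next we bound $h$ on the horizontal slices $F_y=\{x:\ x+iy\in F\}$.

\begin{lemma}\label{slice}
For every $y>0$, we have $\int_{F_y}|h|^2\,dx\leq32\,\delta T$.
\end{lemma}
\begin{proof}
Let $x\in F_y$ and $t=|x-j|$. By \eqref{F}, $t^2+y^2\geq at$. So either $t\geq a/2$ or $t\leq2y^2/a$, and therefore
\[\int_{F_y}u_j^2\,dx\leq2\int_{a/2}^\infty\frac{dt}{t^2}+\frac{4y^2}{a}\cdot\frac1{y^2}=\frac8a .\]
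Write $u_j=u_j'+u_j''$, where $u_j'$ is the restriction of $u_j$ to $\{|z-j|<\frac12\}$, extended by zero. The $u_j'$ have disjoint supports, so $\sum_ju_j'$ has norm at most $\sqrt{8k/a}$ in $L^2(F_y)$. Since $u_j''\leq\min\{2,|x-j|^{-1}\}$, the sum $\sum_ju_j''$ has norm at most $k\sqrt8\leq\sqrt{8k/a}$. Finally, $|h|\leq\sum_ju_j$ and $k/a=\delta T$.
\end{proof}

We can now prove the first half of the proposition.

\begin{proof}[Proof of Proposition \ref{key}(1)]
Put $f_0=\sqrt y\,h$. We claim that $f_0$ is a smooth section of $E\otimes\R^r$ over the open set $\{y>\frac12e^{-2T}\}\subset Y$. This set meets only the vertical sides of $F$ and the sides at the marked cusps. Near the vertical sides, $f_0$ vanishes. The sides at the marked cusp $j$ lie in $\{|z-j|<a\}$, where by \eqref{local}
\[f_0=P_j\Big(\frac{y}{|z-j|^2}\Big)^{1/2}.\]
The scalar factor is invariant under the parabolic isometry pairing these two sides, and $P_j$ is fixed by $A_j$. This proves the claim.

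Let $\eta(y)$ be $0$ for $y\leq e^{-2T}$, be $1$ for $y\geq e^{-T}$, and be affine in $\log y$ in between. By Lemma \ref{fold}, $f=\eta f_0$ is a Lipschitz section supported in $K$. Pairing $\Delta f_0$ with $\eta^2f_0$, integrating by parts on $Y$, and using \eqref{L}, we obtain
\begin{equation}\label{ims}
Q_Y(f)=-\int_F\eta^2\langle h,Lh\rangle\,y\,dx\,dy+\frac1{T^2}\int_{e^{-2T}}^{e^{-T}}\Big(\int_{F_y}|h|^2\,dx\Big)\frac{dy}{y}.
\end{equation}
By Lemma \ref{slice}, the second term is at most $32\delta$.

We compare the first term with the integral in Lemma \ref{energy}. The part of the shells with $y\geq e^{-T}$ is contained in $F$, and $\eta=1$ there. On all the shells, $|h|\leq3/a$ and $|Lh|\leq C_0k/a^2$, so $|\langle h,Lh\rangle|\leq C_0T^2$. The two integrals therefore differ by at most
\[C_0T^2\int_{-2R}^{2R}\int_0^{e^{-T}}y\,dy\,dx\leq C_0T^3e^{-2T}\leq C_0\delta .\]
Together with Lemmas \ref{welch} and \ref{energy}, this gives $Q_Y(f)\leq-2S+C_0\delta S$. We now fix $\delta$ so small that $C_0\delta\leq1$. Then
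\[Q_Y(f)\leq-1,\]
and in particular $f\neq0$.

Since $\log(2R)\leq T$, Lemma \ref{slice} also gives
\[\int_Y|f|^2\,dA\leq32\,\delta T\int_{e^{-2T}}^{2R}\frac{dy}y\leq96\,\delta T^2=\frac{96k^4}{\delta^3}.\]
So the Rayleigh quotient of $f$ is at most $\frac14-\delta^3/(96k^4)$. The same bound holds for one of the $r$ components of $f$, which is a section of $E$. As $k=2D$, the proof is complete.
\end{proof}

For the second half, let $\triangle\subset\HH$ be the ideal triangle with vertices $0,1,\infty$. Functions on $\triangle$ may be complex valued, and boundary values are understood as traces.

\begin{lemma}\label{tri}
Let $u,v\in H^1(\triangle)$.
\begin{enumerate}
\item If $u\neq0$ vanishes on one side of $\triangle$, then $Q_\triangle(u)>0$.
\item If $u=v$ on the side from $0$ to $1$, and $v=0$ on the side from $0$ to $\infty$, then $Q_\triangle(u)+Q_\triangle(v)\geq0$.
\end{enumerate}
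\end{lemma}
\begin{proof}
(1) By symmetry, we may assume that $u$ vanishes on the semicircular side. Write $u=\sqrt y\,\phi$. If $u$ has bounded support in $\HH$, then, with Euclidean gradients,
\[Q_\triangle(u)=\int_\triangle\Big(y|\nabla\phi|^2+\frac12\partial_y|\phi|^2\Big)dx\,dy=\int_\triangle y|\nabla\phi|^2\,dx\,dy .\]
For general $u$, cutting off and applying Fatou's lemma gives $Q_\triangle(u)\geq\int_\triangle y|\nabla\phi|^2\,dx\,dy$. The right side vanishes only if $\phi$ is constant, and then $u=0$.

(2) The reflections in the unit circle and in the lines $\arg w\in\frac\pi4\mathbb Z$ are isometries of $\Omega$. So the sectors
\[\triangle_1=\Omega\cap\{|w|\leq1,\ 0\leq\arg w\leq\tfrac\pi4\},\qquad\triangle_2=\Omega\cap\{|w|\leq1,\ \tfrac\pi4\leq\arg w\leq\tfrac\pi2\}\]
are ideal triangles, and they are mirror images in their common side. Identify $\triangle$ with $\triangle_2$ so that the side from $0$ to $1$ goes to the common side and the side from $0$ to $\infty$ goes to the imaginary axis. Identify $\triangle$ with $\triangle_1$ by composing with the reflection.

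Placing $u$ on $\triangle_1$ and $v$ on $\triangle_2$, we get an $H^1$ function on their union that vanishes on the imaginary axis. Extend it evenly across the real axis and the unit circle, and oddly across the imaginary axis. The result is a function $f\in H^1(\Omega)$ of mean zero with $Q_\Omega(f)=8\big(Q_\triangle(u)+Q_\triangle(v)\big)$. Now apply Corollary \ref{omega}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
We prove the statement for every folded sphere, which includes the thrice-punctured sphere. The polygon $F$ is the union of the quadrilaterals $F\cap\{|x-b_j|\leq a_j\}$. It suffices to show that $Q(f)>0$ on each quadrilateral on which $f$ is not identically zero.

After a translation and a dilation, the quadrilateral is the union $G$ of $\triangle$ and its mirror image in the imaginary axis. Condition \eqref{match} holds with $A_j=\omega=e^{\pm2\pi i/3}$. For $z\in\triangle$, set
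\[u(z)=\tfrac12\big(f(z)+f(-\bar z)\big),\qquad v(z)=\tfrac12\big(f(z)-f(-\bar z)\big).\]
Then $v=0$ on the side from $0$ to $\infty$. On the side from $0$ to $1$ we have $v=\kappa u$, where $\kappa=\frac{\omega-1}{\omega+1}$ satisfies $|\kappa|^2=3$. Therefore
\[Q_G(f)=2Q_\triangle(u)+2Q_\triangle(v)=2\big(Q_\triangle(u)+Q_\triangle(v/\kappa)\big)+\frac43Q_\triangle(v).\]
If $v\neq0$, this is positive by the two parts of Lemma \ref{tri}. If $v=0$, then $u\neq0$ vanishes on the side from $0$ to $1$, and Lemma \ref{tri}(1) applies.
\end{proof}

We end this section by passing to closed surfaces. Part (2) below is a twisted version of the lower bounds for degenerating surfaces of Buser--Burger--Dodziuk \cite{BBD88} and Wu--Zhang--Zhu \cite{WZZ24}, and we follow their compactness argument. The twisted case is easier, because no mass can escape into the collars.

\begin{proposition}\label{transfer}
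Let $Z\subset\Sigma$ be as in Section \ref{pre}.
\begin{enumerate}
\item Suppose that the surface $Y$ of Proposition \ref{key} is a component of $Z$. Then the following holds for all small $\epsilon$ and all $X\in\sV_\epsilon(Z)$. If $E\to X$ is a flat orthogonal bundle of rank at most $D$ whose holonomy along each pinched curve adjacent to a marked cusp fixes a non-zero vector, then
\[\lambda(X,E)\leq\frac14-\frac{c_1}{2D^4}.\]
\item Let $E\to\Sigma$ be a flat orthogonal bundle of rank two whose holonomy along each pinched curve is a rotation of order three. Suppose that $Q_Z(f)>0$ for every non-zero $f\in H^1(Z,E)$. Then $\lambda(X,E)>\frac14$ for all small $\epsilon$ and all $X\in\sV_\epsilon(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The restriction of $E$ to $Y\subset\Sigma$ satisfies the hypothesis of Proposition \ref{key}(1). Extend the resulting section by zero. Its support lies in $K$, which does not depend on $E$. By Lemma \ref{conv}(1), the metrics of $X$ and $Y$ on $K$ can be taken $(1+o(1))$-bi-Lipschitz as $\epsilon\to0$. So the Rayleigh quotient changes by a factor $1+o(1)$, uniformly in $X$ and $E$.

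(2) Suppose not. Then there are $X_m\in\sV_{\epsilon_m}(Z)$ with $\epsilon_m\to0$, and sections $f_m$ with
\[\int_{X_m}|f_m|^2=1,\qquad\int_{X_m}|\nabla f_m|^2\leq\frac14 .\]
On a circle of length $\ell$ whose holonomy is a rotation of order three, the smallest eigenvalue of the Laplacian is $(2\pi/3\ell)^2\geq\ell^{-2}$. Integrating over the circles in the collars gives
\[\int_{\mathcal C(X_m,t)}|f_m|^2\leq t^2 .\]
By Lemma \ref{conv}(1) and Rellich's theorem, a subsequence converges weakly in $H^1_{\mathrm{loc}}(Z)$ and strongly in $L^2_{\mathrm{loc}}(Z)$ to a section $f$. This section satisfies $\int_Z|f|^2\leq1$ and $\int_Z|\nabla f|^2\leq\frac14$. By Lemma \ref{conv}(2), we have $\int_{K_t}|f|^2\geq1-t^2$ for every $t\in(0,1)$. Hence $\int_Z|f|^2=1$ and $Q_Z(f)\leq0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sec-mt}
It remains to choose the nodal surface and to examine the possible monodromies.

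\begin{proof}[Proof of Theorem \ref{mt}]
Write $\Sigma$ as a sphere with $g$ holes, with a one-holed torus attached along each boundary curve $\gamma_j$. Choose a presentation
\[\pi_1(\Sigma)=\Big\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\ \Big|\ \prod_{j=1}^g[\alpha_j,\beta_j]=1\Big\rangle\]
in which $\alpha_j,\beta_j$ are standard generators for the $j$-th torus, $\gamma_j$ is freely homotopic to $[\alpha_j,\beta_j]$, and these commutators generate the fundamental group of the planar part.

We pinch the $2g$ curves $\gamma_j$ and $\alpha_j$. Their complement $Z$ consists of a sphere with $g$ punctures and $g$ thrice-punctured spheres. We give the first component the metric of the surface $Y$ from Proposition \ref{key}, with $n=g$. Let $\mathcal U$ be the image of $\sV_\epsilon(Z)$ in $\sM_g$, where $\epsilon$ is small, and put $c=c_1/2$. We consider three cases.

\vspace{.1in}
\emph{Case 1: $\pi$ has even degree $d\leq D$.}

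The monodromy along each $\gamma_j$ is a commutator, hence an even permutation. A $d$-cycle is odd, so this permutation has at least two cycles. There is then a non-zero function on the fiber that is constant on each cycle and has sum zero. This is a fixed vector for the holonomy of $E_\pi$ along $\gamma_j$. By \eqref{new} and Proposition \ref{transfer}(1),
\[\lnew(\pi)\leq\frac14-\frac c{D^4}.\]

\vspace{.05in}
\emph{Case 2: $\pi$ is Galois of degree $d\leq D$.}

Let $\Lambda$ be the deck group. The monodromy along $\gamma_j$ is translation of $\Lambda$ by a commutator $\sigma\in\Lambda$. If it were a $d$-cycle, then $\sigma$ would generate $\Lambda$. The group would be abelian, which forces $\sigma=1$ and $d=1$. So there are again at least two cycles, and we conclude as in Case 1.

\vspace{.1in}
\emph{Case 3: the triple cover.}

Choose signs $e_j=\pm1$ with $\sum_je_j\equiv0\pmod 3$. This is possible because $g$ is a sum of twos and threes. Define a homomorphism $\varrho:\pi_1(\Sigma)\to\mathfrak S_3$ by
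\[\varrho(\alpha_j)=(123)^{e_j},\qquad\varrho(\beta_j)=(12).\]
Then $\varrho([\alpha_j,\beta_j])=(123)^{2e_j}$, so the relation is satisfied. As $\varrho$ is surjective, it defines a connected cover $\pi$ of degree three. Every pinched curve is sent to a $3$-cycle.

Up to conjugacy, the fundamental groups of the components of $Z$ are generated either by the commutators $[\alpha_j,\beta_j]$, or by a pair $\alpha_j$, $\beta_j\alpha_j\beta_j^{-1}$. So they are all sent to the alternating group, which acts on the fiber of $E_\pi$ by rotations. On each component, $E_\pi$ is therefore a flat Hermitian line bundle with holonomy $e^{\pm2\pi i/3}$ around each cusp. By Proposition \ref{key}(2), $Q_Z(f)>0$ for every non-zero $f\in H^1(Z,E_\pi)$. Proposition \ref{transfer}(2) and \eqref{new} now give
\[\lnew(\pi)>\frac14 .\]

\vspace{.05in}
Cases 1 and 2 prove part (1), and Case 3 proves part (2).
\end{proof}

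\begin{rem*}
In odd degree, a $d$-cycle is an even permutation and the obstruction disappears. We do not know whether every closed hyperbolic surface has a Ramanujan cover of degree three, or of every large odd degree with a threshold independent of the surface.
\end{rem*}

For flat orthogonal bundles, the same surfaces admit a complete answer in every rank up to $D$.

\begin{theorem}
Let $X\in\mathcal U$ be as constructed above, and let $1\leq r\leq D$. Then $X$ carries a flat orthogonal bundle $E$ of rank $r$ with $\lambda(X,E)\geq\frac14$ if and only if $r$ is even.
\end{theorem}
\begin{proof}
The holonomy along $\gamma_j$ is a commutator, so it lies in $\mathrm{SO}(r)$. If $r$ is odd, it fixes a non-zero vector, and Proposition \ref{transfer}(1) gives $\lambda(X,E)<\frac14$. If $r$ is even, take the direct sum of $r/2$ copies of the bundle $E_\pi$ from Case 3.
\end{proof}

\end{document}
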